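\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Proper caterpillars and two edges]{Proper caterpillars are distinguished by deleting at most two edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliste-Prieto and Zamora proved that proper caterpillars with the same chromatic symmetric function are isomorphic. We give a short elementary proof. A caterpillar, read from either end, is encoded by two polynomials. Two counting identities recover the sum and the product of these polynomials, and hence the caterpillar. Only the power-sum coefficients indexed by partitions with at most three parts are needed.
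\end{abstract}

\maketitle

\section{Introduction}

The chromatic symmetric function of a graph $G=(V,E)$ is
\[
X_G=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers \cite{Stanley}. For trees it holds the same information as the $U$-polynomial of Noble and Welsh \cite{NW}. Stanley asked whether two non-isomorphic trees can share their chromatic symmetric function. To our knowledge the question is open; see \cite{OT} for a recent account.

Caterpillars were one of the first test cases. Here a \emph{caterpillar} is a tree with at least three vertices whose non-leaf vertices induce a path, the \emph{spine}. It is \emph{proper} if every spine vertex has a leaf as a neighbor. Martin, Morin and Wagner \cite{MMW} treated the symmetric caterpillars, and the proper ones whose spine vertices carry pairwise different numbers of leaves. Aliste-Prieto and Zamora \cite{AZ} treated all proper caterpillars. Their proof rests on two theorems of Billera, Thomas and van Willigenburg \cite{BTW}: the unique factorization of integer compositions, and the classification of the compositions with the same multiset of partition coarsenings. The members of a class are then separated by a coefficient chosen according to the factorization. Later, Loebl and Sereni \cite{LS} settled all caterpillars by an inductive reconstruction of the rooted subtrees cut off by an edge, and the theorem of \cite{AZ} was extended in another direction in \cite{ANRS}. This note gives a direct proof of the theorem of \cite{AZ}, in a sharper form. As usual, $p_\lambda$ denotes a power-sum symmetric function.

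\begin{mainresult}
Two proper caterpillars with the same chromatic symmetric function are isomorphic. In fact, it suffices that the coefficients of $p_\lambda$ in the two functions agree for all partitions $\lambda$ with at most three parts.
\end{mainresult}

The idea is to record the positions of the spine edges in a polynomial $P$, and their positions counted from the other end in a polynomial $P^*$. Deleting one edge reveals $P+P^*$. We show that deleting two edges reveals $PP^*$. So $P$ and $P^*$ are the two roots of a known quadratic equation. The only outside result used in the proof is Stanley's power-sum expansion of $X_G$.

Several ingredients have precedents. The encoding by compositions is that of \cite{AZ}, and so is the observation that a coefficient indexed by $(a,b,1)$ counts leaves. It is applied there to one specially chosen pair $(a,b)$, whereas we use all pairs and obtain a recurrence. The sets we call sides are the shapes of \cite{LS}, where parts that are cut off by a single edge are also counted separately from the others. Lemma~\ref{lem:spine} is related to the enumeration of subtrees by size and number of boundary edges in \cite{WYZ,AMWZ}. Deletions of two edges were used to reconstruct trees in \cite{OS,SST}, but with labels on the edges, which $X_G$ does not supply. Finally, encoding the distances in a set of integers by $P(x)P(1/x)$ is standard in the study of homometric sets \cite{RS}. What we add is the recovery of these distances from $X_G$, and their combination with $P+P^*$.

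Section~2 translates the problem into one about polynomials. The two counting identities are proved in Sections~3.1 and~3.2, and the Main Result in Section~3.3.

\section{Caterpillars versus polynomials}

\subsection{Connected partitions and the chromatic symmetric function}

Let $T=(V,E)$ be a tree with $n$ vertices. Call a subset of $V$ \emph{connected} if it induces a subtree. For positive integers $a_1,\dots,a_r$ with sum $n$, let
\[
t(a_1,\dots,a_r)
\]
be the number of ordered partitions $(A_1,\dots,A_r)$ of $V$ into connected sets with $|A_i|=a_i$. Deleting $r-1$ edges from $T$ leaves $r$ components, and each partition of $V$ into $r$ connected sets arises from exactly one such deletion.

Stanley \cite[Theorem 2.5]{Stanley} proved that
\[
X_T=\sum_{F\subseteq E}(-1)^{|F|}p_{\lambda(F)},
\]
where the partition $\lambda(F)$ lists the sizes of the components of $(V,F)$. The $p_\lambda$ are linearly independent, and $|F|=n-r$ whenever $\lambda(F)$ has $r$ parts. Hence, if $\lambda$ is the partition with parts $a_1,\dots,a_r$, and $\mu_j$ of these parts equal $j$, then
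\begin{equation}\label{eq:t}
t(a_1,\dots,a_r)=(-1)^{n-r}\Big(\prod_j\mu_j!\Big)\,[p_\lambda]X_T .
\end{equation}

\subsection{Compositions and their polynomials}

Let $\beta=(\beta_1,\dots,\beta_k)$ be a composition of $n$, that is, a list of positive integers with sum $n$. Let $\beta^*=(\beta_k,\dots,\beta_1)$ be its reverse, and put $s_i=\beta_1+\dots+\beta_i$. Define
\[
P_\beta=\sum_{i=1}^{k-1}x^{s_i},\qquad\text{so that}\qquad P_{\beta^*}=\sum_{i=1}^{k-1}x^{n-s_i}.
\]
Clearly $n$ and $P_\beta$ determine $\beta$. If $m(a)$ denotes the number of pairs $1\le i<j\le k-1$ with $s_j-s_i=a$, then
\begin{equation}\label{eq:product}
P_\beta P_{\beta^*}=x^n\Big(k-1+\sum_{a\ge1}m(a)\,(x^a+x^{-a})\Big).
\end{equation}

\begin{lemma}\label{lem:quadratic}
Let $\alpha$ and $\beta$ be compositions of $n$ such that
\[
P_\alpha+P_{\alpha^*}=P_\beta+P_{\beta^*}\qquad\text{and}\qquad P_\alpha P_{\alpha^*}=P_\beta P_{\beta^*}.
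\]
Then $\alpha=\beta$ or $\alpha=\beta^*$.
\end{lemma}

\begin{proof}
In the integral domain $\mathbb Z[x]$ we have
\[
(P_\alpha-P_\beta)(P_\alpha-P_{\beta^*})=P_\alpha^2-P_\alpha(P_\alpha+P_{\alpha^*})+P_\alpha P_{\alpha^*}=0.\qedhere
\]
\end{proof}

\subsection{Caterpillars and their sides}

From now on $T$ is a proper caterpillar with $n$ vertices and spine $v_1\dots v_k$. The word \emph{leaf} always means a leaf of $T$. The number of leaves is
\begin{equation}\label{eq:L}
L=n-k=t(1,n-1).
\end{equation}
Let $\beta_i\ge2$ be one more than the number of leaves adjacent to $v_i$. Then $\beta=(\beta_1,\dots,\beta_k)$ is a composition of $n$, and either of $\beta$ and $\beta^*$ determines $T$ up to isomorphism.

The edges $v_iv_{i+1}$ are the \emph{spine edges}. Every other edge joins a leaf to the spine. Since $T$ is proper,
\begin{equation}\label{eq:isolated}
\text{deleting a set of edges isolates no vertex if and only if all are spine edges.}
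\end{equation}

A \emph{side} is the vertex set of one of the two components left by deleting a spine edge. The sides of $v_iv_{i+1}$ have sizes $s_i$ and $n-s_i$. Deleting $v_iv_{i+1}$ and $v_jv_{j+1}$, with $i<j$, leaves two sides and a \emph{middle} component of size $s_j-s_i$. Let $f(a)$ be the number of sides of size $a$. By \eqref{eq:isolated}, both $f(a)$ and $m(a)$ vanish unless $2\le a\le n-2$, and
\begin{equation}\label{eq:sum}
P_\beta+P_{\beta^*}=\sum_a f(a)\,x^a,\qquad f(a)=t(a,n-a)\quad(2\le a\le n-2).
\end{equation}

\section{Proof of the main result}

It remains to find the numbers $m(a)$. We do so through the auxiliary count
\[
g(a)=\#\{(A,v): A\text{ is a side of size }a\text{ and }v\text{ is a leaf outside }A\}.
\]
A side of size $2$ contains exactly one leaf, so
\begin{equation}\label{eq:start}
g(2)=(L-1)f(2).
\end{equation}

\subsection{Deleting a leaf and a spine edge}

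\begin{lemma}\label{lem:leaf}
For $2\le a\le n-3$,
\[
t(1,a,n-1-a)=g(a)+Lf(a+1)-g(a+1).
\]
\end{lemma}

\begin{proof}
Let $(\{v\},A,B)$ be a partition counted on the left, so that $|A|=a\geq 2$ and $|B|\ge2$. The vertex $v$ is a leaf, since otherwise a leaf adjacent to $v$ would be a second part of size $1$. The edge between $A$ and $B$ is a spine edge, since each of its ends has another neighbor in its own part. There are two cases.
\begin{itemize}
\item If $v$ is adjacent to $B$, then $A$ is a side of size $a$, and $v$ is a leaf outside it.
\item If $v$ is adjacent to $A$, then $A\cup\{v\}$ is a side of size $a+1$, and $v$ is a leaf inside it.
\end{itemize}
Conversely, each pair (side, leaf) of either kind comes from exactly one partition in the corresponding case, namely the one obtained by deleting the spine edge of the side and the edge at the leaf. There are $g(a)$ pairs of the first kind and $Lf(a+1)-g(a+1)$ of the second.
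\end{proof}

\subsection{Deleting two spine edges}

\begin{lemma}\label{lem:spine}
For $2\le a\le n-2$,
\[
\frac12\sum_{b=2}^{n-a-2}t(a,b,n-a-b)=m(a)+(n-a-1)f(a)-g(a).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:isolated}, the left-hand side counts the ways to delete two spine edges and mark a component $A$ of size $a$. The factor $\frac12$ forgets the order of the two unmarked components.

In $m(a)$ of these ways, $A$ is the middle component. In the others, $A$ is a side of one of the deleted edges, and the second deleted edge is an arbitrary spine edge with both ends outside $A$. The tree induced by $V\setminus A$ has $n-a-1$ edges, and all are spine edges except for one edge at each leaf outside $A$. Summing over the sides $A$ of size $a$ gives $(n-a-1)f(a)-g(a)$ ways.
\end{proof}

\subsection{The reconstruction}

\begin{proof}[Proof of Main Result]
Suppose we are given the coefficients $[p_\lambda]X_T$ for all $\lambda$ with at most three parts. The only nonzero one with a single part is that of $p_n$, so we know $n$. By \eqref{eq:t}, we know all values of $t$ with two or three arguments.

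Equations \eqref{eq:L} and \eqref{eq:sum} give $L$, $k$, the numbers $f(a)$ and the sum $P_\beta+P_{\beta^*}$. Starting from \eqref{eq:start}, Lemma~\ref{lem:leaf} gives $g(2),g(3),\dots,g(n-2)$ in turn. Lemma~\ref{lem:spine} then gives every $m(a)$, and \eqref{eq:product} gives the product $P_\beta P_{\beta^*}$. By Lemma~\ref{lem:quadratic}, the sum and the product determine $\beta$ up to reversal, and hence $T$ up to isomorphism.
\end{proof}

The following example shows why Lemma~\ref{lem:leaf} is needed.

\begin{example}
The caterpillars with compositions $(2,3,2,5,3)$ and $(2,5,3,2,3)$ both have $n=15$, $L=10$, and sides of sizes $2,3,5,7,8,10,12,13$. In both, deleting two spine edges produces each of the partitions $(10,3,2)$, $(8,5,2)$ and $(7,5,3)$ twice. So for both, Lemma~\ref{lem:spine} with $a=7$ reads $2=m(7)+7-g(7)$. But $g(7)$ is $6$ for the first and $5$ for the second, so $m(7)$ is $1$ and $0$, respectively.
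\end{example}

Properness is essential to Lemma~\ref{lem:leaf}, since without it the singleton could be a spine vertex of degree two. We therefore do not recover the theorem of \cite{LS} on all caterpillars. On the other hand, only one of the two trees being compared needs to be assumed a proper caterpillar, as in \cite[Section 2]{AZ}.

\begin{corollary}
If $T$ is a proper caterpillar and $T'$ is any tree with $X_{T'}=X_T$, then $T'$ is isomorphic to $T$.
\end{corollary}

\begin{proof}
The chromatic symmetric function of a tree determines whether it is a caterpillar \cite{MMW}, so $T'$ is one. By \eqref{eq:t}, it has $n$ vertices and $L$ leaves, hence $k$ spine vertices, and it has a partition into $k$ connected sets of sizes $\beta_1,\dots,\beta_k\ge2$. Each of these sets contains a spine vertex. So each contains exactly one, together with a leaf adjacent to it. Thus $T'$ is proper, and the Main Result applies.
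\end{proof}

\end{document}
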